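\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ovr}{\overline}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fka}{\mathfrak a}
\newcommand{\fkd}{\mathfrak d}
\newcommand{\fkr}{\mathfrak r}
\newcommand{\fkL}{\mathfrak L}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Linear stability and bubbling in Serrin's problem]{Linear stability and bubbling in Serrin's overdetermined problem without uniform regularity}
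\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ satisfy
$$
-\De u=f(u)\ \mbox{ and }\ u>0\ \mbox{ in }\ \Om,\qquad u=0\ \mbox{ on }\ \Ga=\pa\Om,
$$
where $\Om\subset\RR^N$ is bounded and $f$ is locally Lipschitz continuous. Suppose that the relative oscillation $\ep$ of the normal derivative $u_\nu$ on $\Ga$ is small. We prove that $\Om$ contains a union $E$ of disjoint balls such that $|\Om\setminus E|\le C\ep$, and that $\Om$ lies within distance $C\ep^{1/(N-1)}$ of $E$ (within $C\ep\log(1/\ep)$ if $N=2$). The constant depends only on $N$, the diameter of $\Om$ and the size of $f$, and not on the regularity of $\Ga$.

If there is just one ball, as happens for convex domains or under an interior sphere condition, then $\Ga$ lies in a spherical annulus whose radii satisfy
$$
r_e-r_i\le C\,\ep .
$$
The linear estimates are optimal in every dimension. In the plane, we show that several balls can occur and that the logarithm cannot be removed.
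\end{abstract}

\maketitle

\section{Introduction}

We describe the sets that almost satisfy the assumptions of Serrin's symmetry theorem. Our estimates hold for a general non-linearity, involve only the oscillation of the normal derivative, and have constants that are independent of the regularity of the boundary.

Let $\Om\subset\RR^N$, $N\ge2$, be a bounded open set with boundary $\Ga$ of class $C^1$ and \emph{inward} unit normal $\nu$. Let $u\in C^2(\Om)\cap C^1(\ovr\Om)$ solve
\begin{equation}\label{pb}
\De u+f(u)=0\ \mbox{ and }\ u>0\ \mbox{ in }\ \Om,\qquad u=0\ \mbox{ on }\ \Ga,
\end{equation}
with $f$ locally Lipschitz continuous. Serrin \cite{Se} proved that a smooth connected $\Om$ is a ball if $u_\nu$ is constant on $\Ga$; see also \cite{We}. The stability problem asks for concentric balls with
\begin{equation}\label{balls}
B_{r_i}\subset\Om\subset B_{r_e}
\end{equation}
and $r_e-r_i$ controlled by the deviation of $u_\nu$ from a constant.

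For general $f$, the known answers come from the method of moving planes. Aftalion, Busca and Reichel \cite{ABR} obtained a logarithmic estimate in terms of the deviation in $C^1(\Ga)$. Ciraolo, Magnanini and Vespri \cite{CMV1} obtained a H\"older estimate in terms of the Lipschitz seminorm $[u_\nu]_\Ga$, for a class of domains including the convex ones. Their preprint \cite{CMV2}, which is our starting point, gives
\begin{equation}\label{old}
r_e-r_i\le C\,[u_\nu]_\Ga ,
\end{equation}
with $C$ depending on the $C^{2,\tau}$-regularity of $\Ga$.

More is known for constant $f$. With the $L^2(\Ga)$-deviation, and under uniform regularity assumptions, Feldman \cite{Fe} proved a linear estimate in measure. In the same setting, Magnanini and Poggesi \cite{MP1,MP2} bounded $r_e-r_i$ linearly for $N=2$, almost linearly for $N=3$, and by a power less than $1$ for $N\ge4$. Gilsbach and Onodera \cite{GO} found linear estimates in H\"older norms near a ball. A recent account is in \cite{LXY}, where the roles of the two boundary conditions are exchanged. The result closest in spirit to ours is due to Brandolini, Nitsch, Salani and Trombetti \cite{BNST}. Again for constant $f$, they showed that $\Om$ is close to a \emph{union} of disjoint balls, at a H\"older rate, without uniform regularity.

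This leads to the following question: \emph{for general $f$, what does the oscillation of $u_\nu$ alone say about $\Om$, and at what rate?} We set
$$
\fka=\max_\Ga u_\nu,\qquad \ep=\frac{\max_\Ga u_\nu-\min_\Ga u_\nu}{\fka},
$$
suppose that $\fka>0$, and fix numbers $\fkd$ and $\fkL$ such that
\begin{equation}\label{H}
\diam\Om\le\fkd,\qquad |f(s)|\le\fkL\,\fka,\qquad |f(s)-f(t)|\le\fkL\,|s-t|
\end{equation}
for $s,t\in[0,\max u]$. No sign condition is imposed on $f$. By a \emph{cluster} we mean a union of finitely many (possibly zero) disjoint open balls of radii at least $\fkr_0=N/(2\fkL)$.

In Theorem \ref{thm measure} we prove that $\Om$ contains a cluster $E$ with
\begin{equation}\label{A}
|\Om\setminus E|\le C\int_\Ga\Big(1-\frac{u_\nu}{\fka}\Big)\,dS .
\end{equation}
In Theorem \ref{thm distance} we prove that, for small $\ep$, one can have $|\Om\setminus E|\le C\ep$ and
\begin{equation}\label{B}
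\sup_{x\in\Om}\dist(x,E)\le C\,\omega(\ep),\qquad
\omega(\ep)=\begin{cases}\ep\log(1/\ep)&\mbox{if }N=2,\\ \ep^{1/(N-1)}&\mbox{if }N\ge3.\end{cases}
\end{equation}
Moreover, if $E$ is a single ball, then \eqref{balls} holds with
\begin{equation}\label{C}
r_e-r_i\le C\,\ep .
\end{equation}
In these three estimates $C$ depends only on $N$, $\fkd$ and $\fkL$. Theorem \ref{thm stability} gives a simple condition that forces $E$ to be a single ball. It covers convex domains and domains with an interior sphere condition. Since $\fka\,\ep\le\fkd\,[u_\nu]_\Ga$, it improves \eqref{old} both in the deviation and in the constant. To our knowledge, \eqref{A}--\eqref{C} are new even for constant $f$.

Theorem \ref{thm optimal} shows that the linear rates are optimal for every $N$, and that \eqref{B} is optimal for $N=2$. It also shows that \eqref{C} is false for general connected sets. We do \emph{not} prove that \eqref{B} is optimal for $N\ge3$. Our constants come from a compactness argument and are not explicit, and our results do not contain the $L^2$ estimates quoted above.

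The proofs do not use \cite{CMV2}. We first show that the defect in Pohozaev's identity is non-negative and vanishes only on clusters. It then plays the part that the Heintze--Karcher deficit plays for Alexandrov's theorem in \cite{CM,DM}. The tool for this step is Brock's continuous Steiner symmetrization \cite{Br1,Br2}, which was applied to overdetermined problems in \cite{BH,Br3,CWZ}; here we combine it with a dilation. Next, we linearize the boundary condition by touching $u$ with barriers, an idea taken from De Silva \cite{DS}. Near the points where two balls meet, this works only from one side. Pohozaev's identity supplies the opposite inequality.

Section 2 contains the inequality of Heintze--Karcher type. The linearization is carried out in Section 3. In Section 4 we prove \eqref{A}--\eqref{C}. In Section 5 we return to the case of one ball and discuss optimality.

\section{The route to stability:\\ an inequality of Heintze--Karcher type}

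Dividing $u$ by $\fka$, we assume until the end of Section 4 that $\fka=1$. We redefine $f$ as a constant on each side of $[0,\max u]$, so that $\fkL$ bounds both $|f|$ and its Lipschitz constant on $\RR$. We extend $u$ by zero outside $\Om$, and set
$$
F(s)=\int_0^sf(t)\,dt,\qquad K(s)=N+(N-2)\,s f(s)-2NF(s).
$$
The field $2(x\cdot\na u)\na u-|\na u|^2x+2F(u)\,x$ has divergence $(2-N)|\na u|^2+2NF(u)$, and $\int|\na u|^2=\int uf(u)$. This gives Pohozaev's identity in the form
\begin{equation}\label{poho}
\cD(u):=\int_{\{u>0\}}K(u)\,dx=\int_\Ga(u_\nu^2-1)\,x\cdot\nu\,dS .
\end{equation}
Placing the origin in $\Om$, we get
\begin{equation}\label{D-L1}
\cD(u)\le2\fkd\int_\Ga(1-u_\nu)\,dS .
\end{equation}
If $\ep\le1/2$, the area of $\Ga$ is at most $2\int_\Ga u_\nu\,dS\le2\fkL|\Om|$. Hence
\begin{equation}\label{D-ep}
\cD(u)\le C\ep\quad\mbox{ if }\ \ep\le1/2 .
\end{equation}

We begin with a standard $P$-function argument (see \cite{Sp}).

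\begin{lm}\label{lm grad}
In $\{u>0\}$ we have
\begin{equation}\label{grad}
|\na u|^2\le1+5\fkL u .
\end{equation}
In particular, $u$ is bounded and Lipschitz continuous on $\RR^N$, with bounds depending only on $\fkd$ and $\fkL$.
\end{lm}

\begin{proof}
Let $P=|\na u|^2+2F(u)-3\fkL u$. Since $u\in W^{3,p}_{loc}(\Om)$ for all finite $p$, we can compute
$$
\De P=2|\na^2u|^2-2f(u)^2+3\fkL f(u),
$$
which is a continuous function. We have $P\le1$ on $\Ga$, and $P\le0$ where $\na u=0$. So a maximum larger than $1$ would be attained at an interior point where $\na u\ne0$. There, $\na P=0$ says that $3\fkL/2-f(u)$ is an eigenvalue of $\na^2u$, whence $\De P\ge9\fkL^2/2-3\fkL f(u)>0$. This is impossible. Thus $P\le1$, and \eqref{grad} follows. The last claim holds because $|\na\sqrt{1+5\fkL u}|\le5\fkL/2$.
\end{proof}

We now recall what we need from \cite{Br1,Br2}. Continuous symmetrization $M\mapsto M^t$, $t\ge0$, of subsets of $\RR$ preserves measure and inclusions. It maps $(m-\ell,m+\ell)$ to $(e^{-t}m-\ell,e^{-t}m+\ell)$. Let $w\ge0$ be Lipschitz continuous with compact support, and let $\theta$ be a unit vector. Symmetrizing the sets $\{w>s\}$ on each line parallel to $\theta$, about the hyperplane $x\cdot\theta=0$, defines a function $w^t$. Put
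$$
\cS_\theta(w)=\limsup_{t\to0^+}\frac1t\int\big(|\na w|^2-|\na w^t|^2\big)\,dx .
$$
The following properties hold.
\begin{enumerate}[(B1)]
\item $w^t$ is equimeasurable with $w$, and $(\Phi\circ w)^t=\Phi\circ w^t$ if $\Phi$ is continuous and non-decreasing with $\Phi(0)=0$.
\item The functions $w^t$ are uniformly Lipschitz continuous and supported in a fixed ball, $\|w^t-w\|_\infty=O(t)$, and $\int|\na w^t|^2\le\int|\na w|^2$. In particular $\cS_\theta(w)\ge0$, and $w^t\to w$ in $H^1$ as $t\to0$.
\item (\cite[Theorems 6.1 and 6.2]{Br2}) Suppose that $w$ is $C^1$ in $\{0<w<\max w\}$ and that $\cS_\theta(w)=0$ for all $\theta$. Then each point of that set at which $\na w\neq0$ lies in an annulus $\{r_1<|x-z|<r_2\}$ in which $w$ depends only on $|x-z|$, and $w>0$ in the whole ball $B_{r_2}(z)$.
\end{enumerate}

The next result requires no regularity of $\pa\{u>0\}$, so it applies to limits of solutions.

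\begin{prop}\label{prop HK}
Let $u\ge0$ be Lipschitz continuous with compact support. Suppose that, in $O=\{u>0\}$, $u$ is of class $C^2$ and satisfies $\De u+f(u)=0$ and \eqref{grad}. Then
$$
\cD(u)=\int_OK(u)\,dx\ge0 .
$$
If $\cD(u)=0$, then $O$ is a finite union of disjoint balls $B_R(z)$ with $R\ge2\fkr_0$. In each of them $u=U(|x-z|)$, where $U''(0)<0$, $U'<0$ on $(0,R]$, and $U'(R)=-1$.
\end{prop}

\begin{proof}
For $\sigma>0$, take a convex $\Phi\in C^2([0,\infty))$ that vanishes exactly on $[0,\sigma]$ and has $\Phi'=1$ on $[2\sigma,\infty)$. Then $w=\Phi(u)\in C_c^2(\RR^N)$. By \eqref{grad}, $\De w\le g(w)$ in $\RR^N$, where the continuous function $g$ is defined by
$$
g(\Phi(s))=\Phi''(s)\,(1+5\fkL s)-\Phi'(s)f(s).
$$
Let $G'=g$ and $G(0)=0$. As $\sigma\to0$, $G(\Phi(s))=\int_0^sg(\Phi)\,\Phi'$ converges boundedly to $\frac12-F(s)$ for $0<s\le\max u$.

Choose coordinates with $\theta=e_N$, write $x=(x',x_N)$, and set
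$$
\hat w_t(x)=w^t(x',e^{-t}x_N).
$$
Every interval $I$ satisfies $e^{-t}I\subset I^t$. Applying this to the components of $\{w(x',\cdot)>s\}$, we find $\hat w_t\ge w$. Also, $\hat w_t-w=O(t)$ by (B2). Therefore
\begin{align*}
\int|\na\hat w_t|^2-\int|\na w|^2&\ge-2\int(\hat w_t-w)\,\De w\ge-2\int(\hat w_t-w)\,g(w)\\
&=-2\int[G(\hat w_t)-G(w)]+o(t)=-2t\int G(w)+o(t),
\end{align*}
since $\int G(\hat w_t)=e^t\int G(w)$. On the other hand, as $w^t\to w$ in $H^1$,
$$
\int|\na\hat w_t|^2=\int|\na w^t|^2+t\int\big(|\na w|^2-2w_\theta^2\big)+o(t).
$$
It follows that $\cS_\theta(w)\le\int[|\na w|^2-2w_\theta^2+2G(w)]$.

For $s\ge2\sigma$ we have $w=\min(w,\Phi(s))+(u-s)^+$. By (B1), the Dirichlet integrals of both $w$ and $w^t$ split accordingly. So (B2) gives $\cS_\theta((u-s)^+)\le\cS_\theta(w)$. We let $\sigma\to0$ and sum over an orthonormal basis $\theta_1,\dots,\theta_N$:
$$
0\le\sum_{j=1}^N\cS_{\theta_j}\big((u-s)^+\big)\le\int_O\big[(N-2)|\na u|^2+N-2NF(u)\big]=\cD(u).
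$$
In the last step we used $\int|\na u|^2=\int uf(u)$, which follows by testing the equation with $(u-s)^+$ and letting $s\to0$.

Suppose that $\cD(u)=0$. Then (B3) applies to $(u-s)^+$ for every $s>0$. Thus each component $O'$ of $O$ contains a ball, centered at the origin say, in an annulus of which $u$ is radial. The functions $\xi=x_ju_{x_l}-x_lu_{x_j}$ vanish in that annulus and satisfy $|\De\xi|\le\fkL|\xi|$ a.e. By unique continuation they vanish in $O'$. Hence $u=U(|x|)$ in the largest ball $B_R\subset O'$. As $u$ vanishes somewhere on $\pa B_R$, we get $U(R)=0$ and $O'=B_R$.

By \cite[Theorem 1]{GNN}, $U'<0$ on $(0,R)$. Moreover $U''(0)=-f(U(0))/N$ is not zero, since otherwise $U$ would be constant. By \eqref{poho}, the component $B_R$ contributes $N|B_R|\,(1-U'(R)^2)$ to $\cD(u)$, and this is non-negative by \eqref{grad}. Therefore $U'(R)=-1$. Finally, $|U'(r)|\le\fkL r/N$ gives $R\ge2\fkr_0$, so there are finitely many components.
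\end{proof}

The rest of the argument has four steps.
\begin{enumerate}[(i)]
\item If $\cD(u)$ is small, $u$ is close to a sum of radial solutions. We measure the distance by a number $\eta$ that involves only the interior of the balls and the slopes of the radial solutions.
\item The bound $u_\nu\le1$ shows that $\Om$ contains these balls, shrunk by $O(\eta)$, and that the shrunk balls are disjoint.
\item Linearizing \eqref{poho} gives $\eta\le C\,\cD(u)$, and hence \eqref{A}.
\item If $u$ had size $m$ somewhere on the boundary of a ball, the interior would be displaced by about $m^{N-1}$ (by $m/\log(1/m)$ if $N=2$). This, with the lower bound on $u_\nu$, gives \eqref{B}.
\end{enumerate}

\section{Linear estimates near a cluster}

In this section $(\Om_n,u_n,f_n)$ is a sequence satisfying \eqref{pb} and \eqref{H} with fixed $\fkd$, $\fkL$ and $\fka=1$. The sets $\Om_n$ lie in a fixed ball, and
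$$
0<\cD_n:=\cD(u_n)\to0 .
$$
We pass to subsequences freely, and all statements are for large $n$. The positive constants $C$ and $c$ may depend on the sequence, but not on $n$.

By Lemma \ref{lm grad}, we may suppose that $f_n\to f$ locally uniformly, and that $u_n\to u$ uniformly and in $C^2_{loc}(\{u>0\})$. Since $|\{u>0\}|\le\liminf|\Om_n|$ and $K_n(0)=N$, we have $\cD(u)\le0$. By Proposition \ref{prop HK}, $\{u>0\}$ consists of $k\ge0$ disjoint balls, some of which may be tangent.

Fix one of them, $B_R(z)$, with profile $U$. We attach an index $j$ to the objects defined below only when several balls are involved. Let $z_n\to z$ be a maximum point of $u_n$ in $\ovr{B_{R/2}(z)}$. We translate $u_n$ and $u$ so that $z_n=z=0$, and write $r=|x|$. Let $U_n$ solve
$$
U_n''+\frac{N-1}r\,U_n'+f_n(U_n)=0,\qquad U_n(0)=u_n(0),\quad U_n'(0)=0,
$$
and continue $U$ beyond $R$ as a solution of the limit equation. Then $U_n\to U$ in $C^2$ on bounded intervals. The first zero $R_n$ of $U_n$ tends to $R$, and $a_n:=-U_n'(R_n)\to1$. The function $v_n=u_n-U_n(r)$ vanishes at the origin together with its gradient.

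Set $\beta_n=U_n''/U_n'$, $\beta=U''/U'$ and
$$
\cL\psi=\De\psi+2\beta(r)\,\psi_r+\frac{N-1}{r^2}\,\psi,\qquad A_s=\{x:|r-R|\le s\}.
$$
Choose $s_1<R/2$ such that $-2<U'<-1/2$ on $[R-s_1,R+s_1]$. If $s_0\in(0,s_1)$ is small enough, then $u<U(R-s_1)$ on $A_{s_0}$, and the function $h(r)=2-e^{-(r-R+s_0)/s_0}$ satisfies
\begin{equation}\label{h}
1\le h\le2,\qquad h'\ge1,\qquad \cL h\le-1\quad\mbox{ in }A_{s_0}.
\end{equation}
We fix one such $s_0$ for all the balls. On $A_{s_0}$ we define $\rho_n\in[R-s_1,R_n]$ and the \emph{displacement} $\phi_n$ by
$$
u_n=U_n(\rho_n),\qquad\phi_n=r-\rho_n .
$$
The $\phi_n$ are uniformly Lipschitz continuous and tend to $0$ uniformly for $r\le R$. They satisfy $\phi_n\ge r-R_n$, with equality exactly where $u_n=0$. In particular, $\liminf_n\min\phi_n\ge0$. Finally, put
\begin{equation}\label{eta}
\eta_n=\cD_n+\sum_{j=1}^k\Big(|a_{j,n}-1|+\max_{r\le R_j-s_0}|v_{j,n}|\Big).
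\end{equation}
Then $0<\eta_n\to0$, and we may suppose that $(a_n-1)/\eta_n\to\alpha\in[-1,1]$ for each ball.

\begin{lm}\label{lm touch}
Let $\psi$ be of class $C^2$ near an interior point $x$ of $A_{s_0}$, and let $\phi_n-\psi$ have a local minimum at $x$. If $u_n(x)>0$, then at $x$
\begin{equation}\label{t1}
\De\psi+\beta_n(\rho_n)\,\big(2\psi_r-|\na\psi|^2\big)+\frac{N-1}{r\rho_n}\,\phi_n\le0,
\end{equation}
and the opposite inequality holds at a local maximum. If $u_n(x)=0$, then at $x$
\begin{equation}\label{t2}
2\psi_r\ge1-a_n^{-2}.
\end{equation}
\end{lm}

\begin{proof}
We may suppose that $\psi(x)=\phi_n(x)$. With $\rho=r-\psi$, the function $W=U_n(\rho)$ touches $u_n$ from below at $x$. If $u_n(x)>0$, then at $x$
$$
0\ge\De W+f_n(W)=U_n''(\rho)\,(|\na\rho|^2-1)+U_n'(\rho)\Big(\De\rho-\frac{N-1}\rho\Big).
$$
Dividing by $-U_n'(\rho)$ gives \eqref{t1}. The case of a maximum is the same. If $u_n(x)=0$, then \eqref{grad} gives $u_n(y)\le(1+o(1))|y-x|$ as $y\to x$. Hence $1\ge|\na W(x)|^2\ge a_n^2(1-2\psi_r)$.
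\end{proof}

The following comparison lemma is not affected by the presence of other balls.

\begin{lm}\label{lm comp}
Let $0<s\le s_0$. Let $\psi\in C^2(A_s)$ satisfy $\cL\psi\ge0$ for $R-s\le r\le R$, and $\psi_r\le\alpha$ for $r=R$. If
$$
\phi_n\ge\eta_n\,(\psi-o(1))
$$
uniformly for $r=R-s$, then the same holds uniformly in $A_s$.
\end{lm}

\begin{proof}
Let $t_n$ be the maximum of $(\eta_n\psi-\phi_n)/h$ on $A_s$, attained at $x_n$. Suppose that $t_n\ge c\,\eta_n$ along a subsequence. Since $\liminf\min\phi_n\ge0$, we have $t_n\to0$. The function $\Psi_n=\eta_n\psi-t_nh$ has $C^2$ norm $O(t_n)$ and touches $\phi_n$ from below at $x_n$. By assumption $|x_n|>R-s$. Also $|x_n|\le R_n+\Psi_n(x_n)\to R$, so $x_n$ is an interior point of $A_s$.

If $u_n(x_n)>0$, then \eqref{t1} gives $\cL\Psi_n(x_n)\le o(t_n)$. But \eqref{h} gives $\cL\Psi_n(x_n)\ge t_n-o(\eta_n)$, a contradiction. If $u_n(x_n)=0$, then $|x_n|\to R$, and \eqref{t2} gives
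$$
\eta_n(\alpha+o(1))-t_n\ge\pa_r\Psi_n(x_n)\ge\eta_n(\alpha-o(1)),
$$
again a contradiction.
\end{proof}

For $r=R-s_0$ we have $|\phi_n|\le2|v_n|\le2\eta_n$. So the lemma applies to $\psi=-2h$, and gives
\begin{equation}\label{lower}
\phi_n\ge-5\eta_n\quad\mbox{ in }A_{s_0}.
\end{equation}
Let $B^n$ be the ball with center $z_n$ and radius $r_n=R_n-5\eta_n$. From \eqref{lower} we obtain
\begin{equation}\label{inner}
B^n\subset\Om_n,\qquad v_n\ge-10\eta_n\ \mbox{ in }B^n,\qquad u_n\ge\tfrac12(r_n-r)\ \mbox{ in }A_{s_0}.
\end{equation}
Set $E_n=B^n_1\cup\dots\cup B^n_k$. Since $u_n\to0$ uniformly outside $E_n$,
\begin{equation}\label{Kpos}
K_n(u_n)\ge1\quad\mbox{ in }\Om_n\setminus E_n .
\end{equation}

\begin{lm}\label{lm disjoint}
The balls $B^n_1,\dots,B^n_k$ are disjoint. Hence $E_n$ is a cluster.
\end{lm}

\begin{proof}
Suppose that, along a subsequence, $p_n$ belongs to two of them. Then $p_n$ converges to a point $p$ at which two limit balls are tangent, with common normal $\theta$. Let $\delta_n=\dist(p_n,\Ga_n)>0$. As $u$ is not differentiable at $p$ and $|\De u_n|\le\fkL$ in $\Om_n$, we must have $\delta_n\to0$.

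A subsequence of $u_n(p_n+\delta_ny)/\delta_n$ converges on $\ovr{B_1}$ to a Lipschitz function $w$. This function is harmonic in $B_1$ and vanishes at some $y_0\in\pa B_1$. The last inequality in \eqref{inner}, used for both balls, gives $w(y)\ge|y\cdot\theta|/2$. Since $w(ty_0)\le C(1-t)$, Poisson's formula and Fatou's lemma yield
$$
\int_{\pa B_1}\frac{|y\cdot\theta|}{|y-y_0|^N}\,dS_y<\infty .
$$
However, this integral diverges for every $y_0\in\pa B_1$.
\end{proof}

We now pass to the linearized equation. A bar over a function denotes its mean on the sphere of radius $r$.

\begin{lm}\label{lm limit}
We have $\ovr{|v_n|}(r)\le C\eta_n$ for $r<r_n$. Along a subsequence, $v_n/\eta_n\to v$ in $C^1_{loc}(B_R)$, where
$$
v(0)=0,\qquad\na v(0)=0,\qquad\bar v\equiv0 .
$$
The function $\phi=v/|U'|$ is a classical solution of $\cL\phi=0$ for $0<r<R$, and $\phi_n/\eta_n\to\phi$ locally uniformly for $R-s_0\le r<R$. Moreover, for $0<s<R$,
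\begin{equation}\label{Kint}
\int_{B_{R-s}}[K_n(u_n)-K_n(U_n)]\,dx=o(\eta_n).
\end{equation}
\end{lm}

\begin{proof}
In $B^n$ we have $|\De v_n|\le\fkL|v_n|$ and $|v_n|\le v_n+20\eta_n$. Since $v_n(0)=0$,
$$
\ovr{|v_n|}(r)\le20\eta_n+|\bar v_n(r)|\le20\eta_n+C\int_0^r\ovr{|v_n|}(t)\,dt .
$$
Gronwall's lemma gives the first claim. Interior estimates then bound $v_n/\eta_n$ in $W^{2,p}_{loc}(B_R)$ for all finite $p$. This gives the convergence of $v_n/\eta_n$, and hence that of $\phi_n/\eta_n$.

Let $g_n$ be uniformly Lipschitz functions converging uniformly to $g$ on an interval containing the relevant values. We claim that
\begin{equation}\label{chain}
\frac{g_n(u_n)-g_n(U_n)}{\eta_n}=\frac{v_n}{\eta_n}\int_0^1g_n'(U_n+tv_n)\,dt\ \rightharpoonup\ g'(U)\,v
\end{equation}
weakly$^*$ in $L^\infty_{loc}(B_R)$. These functions are locally uniformly bounded, so it is enough to use continuous test functions supported in a closed annulus in $B_R\setminus\{0\}$. There $U_n+tv_n\to U$ in $C^1$ and $U'<0$. On each ray we can therefore take $U_n+tv_n$ as the variable of integration. The factor that multiplies $g_n'$ then converges uniformly, while $g_n'\rightharpoonup g'$ weakly$^*$. This proves \eqref{chain}.

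Taking $g_n=f_n$, we get $\De v+f'(U)v=0$. The coefficient is radial and bounded, and $\bar v(0)=0$, so $\bar v\equiv0$ by Gronwall's lemma. Taking $g_n=K_n$, we then get \eqref{Kint}. Finally, $\De U'+f'(U)U'=(N-1)U'/r^2$ a.e., which gives $\cL\phi=0$. The coefficients of $\cL$ are locally Lipschitz continuous, so $\phi\in C^{2,1/2}_{loc}$.
\end{proof}

The next lemma is the main step of the paper.

\begin{lm}\label{lm main}
Along a subsequence, $\eta_n\le C\,\cD_n$ and $|\Om_n\setminus E_n|\le C\,\cD_n$.
\end{lm}

\begin{proof}
Suppose that $\cD_n/\eta_n\to0$. We shall show that all the other terms in \eqref{eta} are also $o(\eta_n)$, which is absurd.

\emph{The sign of $\alpha$.} For small $s>0$, let $\psi^s$ solve
$$
\cL\psi^s=0\ \mbox{ for }R-s<r<R,\qquad\psi^s=\phi\ \mbox{ for }r=R-s,\qquad\psi^s_r=\alpha\ \mbox{ for }r=R .
$$
By \eqref{h}, this problem obeys the maximum principle (divide the unknown by $h$). So Schauder theory \cite[Chapter 6]{GT} provides a solution in $C^{2,1/2}$ of the closed annulus. We extend it to a function in $C^2(A_s)$. Lemma \ref{lm comp} gives
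\begin{equation}\label{fine}
\phi_n\ge\eta_n\,(\psi^s-o(1))\quad\mbox{ in }A_s,
\end{equation}
and hence $\phi\ge\psi^s$ for $R-s<r<R$.

Since $\bar\phi\equiv0$, the mean of $\psi^s$ is $\alpha\,y_s(r)$, where $y_s$ is the radial solution of $\cL y_s=0$ with $y_s(R-s)=0$ and $y_s'(R)=1$. For small $s$ we have $0<y_s\le2s$ on $(R-s,R]$. Taking means in $\phi\ge\psi^s$, we conclude that
\begin{equation}\label{sign}
\alpha\le0,\qquad\mbox{and}\qquad\phi=\psi^s\ \mbox{ for }R-s<r<R\ \mbox{ if }\alpha=0 .
\end{equation}

\emph{The opposite inequality.} In this step $C$ does not depend on $s$, whereas the terms $O(\cdot)$ and $o(\cdot)$ may. By \eqref{inner} and \eqref{fine}, $\Om_n$ contains the set
$$
D^n=B^n\cup\big\{r\theta:\ |\theta|=1,\ 0\le r<R_n+\eta_n(\psi^s(R\theta)-s)\big\}.
$$
The mean of $\psi^s$ for $r=R$ is at least $-2s$, so $|D^n|\ge|B_{R_n}|-Cs\eta_n-o(\eta_n)$. The sets $D^n\setminus B^n$ and $B_{R_n}\setminus B^n$ have measure $O(\eta_n)$. On them, $K_n(u_n)$ and $K_n(U_n)$ tend uniformly to $N$. Hence
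\begin{multline*}
\int_{D^n}K_n(u_n)-\int_{B_{R_n}}K_n(U_n)\\
=\int_{B^n}[K_n(u_n)-K_n(U_n)]+N\big(|D^n|-|B_{R_n}|\big)+o(\eta_n)\ge-Cs\eta_n-o(\eta_n).
\end{multline*}
Here we used \eqref{Kint} in $B_{R-s}$, and the bound $\ovr{|v_n|}\le C\eta_n$ in $B^n\setminus B_{R-s}$. By \eqref{poho},
\begin{equation}\label{radial}
\int_{B_{R_n}}K_n(U_n)=N|B_{R_n}|\,(1-a_n^2)=-2N|B_R|\,\alpha\,\eta_n+o(\eta_n).
\end{equation}

Each $D^n_j$ lies within distance $O(\eta_n)$ of $B^n_j$. By Lemma \ref{lm disjoint}, two of these sets overlap in measure $O(\eta_n^{(N+1)/2})=o(\eta_n)$. We sum over the balls and use \eqref{Kpos} in the rest of $\Om_n$:
$$
\cD_n\ge-2N\eta_n\sum_{j=1}^k|B_{R_j}|\,\alpha_j-Cs\eta_n-o(\eta_n).
$$
Divide by $\eta_n$, let $n\to\infty$, and then let $s\to0$. We obtain $\sum_j|B_{R_j}|\,\alpha_j\ge0$. By \eqref{sign}, every $\alpha_j$ is zero, and each $\phi$ is $C^2$ up to $r=R$, with $\phi_r=0$ there.

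\emph{Non-degeneracy.} Let $Y$ be a non-constant spherical harmonic, with eigenvalue $\lambda\ge N-1$. Then $y(r)=\int\phi(r\theta)Y(\theta)\,d\theta$ satisfies
$$
\big(r^{N-1}U'^2y'\big)'=(\lambda-N+1)\,r^{N-3}U'^2y,\qquad y'(R)=0 .
$$
Since $v(0)=0$, $\na v(0)=0$ and $U''(0)<0$, we have $y=o(1)$ and $y'=o(1/r)$ as $r\to0$. Multiplying by $y$ and integrating by parts, we find $y'\equiv0$, and so $y\equiv0$. Together with $\bar v\equiv0$, this gives $v\equiv0$ for each ball. Thus all the terms in \eqref{eta} are $o(\eta_n)$, which is the desired contradiction.

We have proved that $\eta_n\le C\cD_n$ along a subsequence. By Lemma \ref{lm limit} and \eqref{radial}, $\int_{B^n}K_n(u_n)=O(\eta_n)$. Hence \eqref{Kpos} gives
$$
|\Om_n\setminus E_n|\le\cD_n-\sum_{j=1}^k\int_{B_j^n}K_n(u_n)\le C\,\cD_n .\qedhere
$$
\end{proof}

\section{Approximation by a cluster}

The estimate in measure follows at once. In its statement, $\cD$ is the quantity \eqref{poho} computed for $u/\fka$.

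\begin{theorem}\label{thm measure}
Let $\Om\subset\RR^N$ be a bounded open set with boundary of class $C^1$. Let $u\in C^2(\Om)\cap C^1(\ovr\Om)$ satisfy \eqref{pb} and \eqref{H}, with $\fka>0$. Then there is a cluster $E\subset\Om$ such that
$$
|\Om\setminus E|\le C\,\cD\le2\fkd\,C\int_\Ga\Big(1-\frac{u_\nu}\fka\Big)\,dS,
$$
where $C$ depends only on $N$, $\fkd$ and $\fkL$.
\end{theorem}

\begin{proof}
The second inequality is \eqref{D-L1}. By Proposition \ref{prop HK}, $\cD\ge0$, and $\Om$ is itself a cluster if $\cD=0$. If the theorem were false, there would be a sequence with $\cD_n>0$ and $|\Om_n\setminus E|>n\cD_n$ for every cluster $E\subset\Om_n$. Taking $E=\varnothing$ shows that $\cD_n\to0$. This contradicts Lemmas \ref{lm disjoint} and \ref{lm main}.
\end{proof}

To control distances we need three more lemmas. The first excludes thin tentacles.

\begin{lm}\label{lm density}
There are $c,r_*>0$, depending only on $N$, $\fkd$ and $\fkL$, such that if $\ep\le1/2$, then $|\Om\cap B_r(y)|\ge cr^N$ for all $y\in\ovr\Om$ and $r\le r_*$.
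\end{lm}

\begin{proof}
Let $q(r)=|\Om\cap B_r(y)|>0$. For a.e. $r$, the divergence theorem and Lemma \ref{lm grad} give
$$
\tfrac12\,\mathcal H^{N-1}(\Ga\cap B_r(y))\le\int_{\Ga\cap B_r(y)}u_\nu\,dS\le\fkL\,q+Cq' .
$$
By the isoperimetric inequality, $q^{1-1/N}\le C(q+q')$. For small $r$ the term $Cq$ can be absorbed on the left, and so $(q^{1/N})'\ge c$.
\end{proof}

\begin{lm}\label{lm escape}
Let $E$ be a cluster whose balls have radii at most $\fkd$. Let $x\notin E$ satisfy $\dist(x,E)\le\fkr_0/28$. Then there is a unit vector $\theta$ such that
$$
\dist(x+t\theta,E)\ge\dist(x,E)+c\,t^2\quad\mbox{ for }0\le t\le\fkr_0/28,
$$
where $c>0$ depends only on $\fkr_0$ and $\fkd$.
\end{lm}

\begin{proof}
At most two balls of $E$ are within distance $\fkr_0/7$ of $x$. Otherwise there would be three disjoint balls of radius $\fkr_0$ with centers $c_j$ such that $|c_j-x|\le8\fkr_0/7$. This would give
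$$
12\,\fkr_0^2\le\sum_{j<l}|c_j-c_l|^2\le3\sum_j|c_j-x|^2\le\frac{576}{49}\,\fkr_0^2,
$$
which is false. As $N\ge2$, we can choose $\theta$ with $\theta\cdot(x-z)\ge0$ for the center $z$ of each of the nearby balls. For these, $|x+t\theta-z|^2\ge|x-z|^2+t^2$. The other balls are at distance at least $3\fkr_0/28\ge\dist(x,E)+t$ from $x+t\theta$.
\end{proof}

In the third lemma we return to the sequence of Section 3, and suppose in addition that $\ep_n\to0$. By \eqref{D-ep} and Lemma \ref{lm main},
\begin{equation}\label{all-ep}
\eta_n\le C\ep_n\qquad\mbox{and}\qquad|\Om_n\setminus E_n|\le C\ep_n .
\end{equation}
Lemma \ref{lm density} then shows that $k\ge1$ and that
\begin{equation}\label{dn}
d_n:=\sup_{\Om_n}\dist(\cdot,E_n)\to0 .
\end{equation}

\begin{lm}\label{lm height}
Outside $E_n$ we have $u_n\le C\,\omega(\ep_n)$.
\end{lm}

\begin{proof}
The torsion function of an open set of measure $V$ is at most $CV^{2/N}$ (see \cite{Ta}). By \eqref{all-ep} and the maximum principle, outside $E_n$ we thus have $u_n\le\max_{\pa E_n}u_n+C\ep_n^{2/N}$. Since $\ep_n^{2/N}\le\omega(\ep_n)$, it remains to bound
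$$
m_n=\max_{\pa B^n}u_n=u_n(y_n),\qquad y_n\in\pa B^n,
$$
for each ball. We know that $m_n\to0$. Suppose that $m_n/\omega(\ep_n)\to\infty$ along a subsequence.

We have $\phi_n(y_n)\ge m_n/2-5\eta_n\ge m_n/3$. So $\phi_n\ge m_n/4$ on $\ovr{B_{\gamma m_n}(y_n)}$ for a fixed $\gamma>0$. Write $\ell=|x-y_n|$, and in the shell $\Sigma=\{\gamma m_n\le\ell\le s_0/2\}$ consider
$$
\psi(x)=\mu_n\int_\ell^{s_0/2}t^{1-N}e^{-\Lambda t}\,dt,\qquad
\mu_n=\begin{cases}\kappa\,m_n/\log(1/m_n)&\mbox{if }N=2,\\ \kappa\,m_n^{N-1}&\mbox{if }N\ge3.\end{cases}
$$
We fix $\kappa>0$ so small that $\psi\le m_n/4$ and $|\na\psi|\le1$ in $\Sigma$, for every $\Lambda>0$. Notice that $\De\psi=\Lambda|\na\psi|$. Also $\mu_n/\ep_n\to\infty$, and hence $\mu_n/\eta_n\to\infty$.

We claim that $\phi_n-\psi\ge-5\eta_n$ in $\Sigma$. This holds on $\pa\Sigma$, by \eqref{lower} and the choice of $\kappa$. If it fails in $\Sigma$, then $\phi_n-\psi$ has an interior minimum at some point $x$.

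If $u_n(x)>0$, then \eqref{t1} and \eqref{lower} give $\Lambda|\na\psi|\le C_0|\na\psi|+C_0\eta_n$, with $C_0$ independent of $\Lambda$. We fix $\Lambda=C_0+1$. Then $c\mu_n\le|\na\psi|\le C_0\eta_n$, which is impossible.

If $u_n(x)=0$, then $x\notin B^n$. Hence $|x|\ge|y_n|$, that is, $2\,x\cdot(x-y_n)\ge\ell^2$. It follows that
$$
\psi_r(x)\le-\frac{\ell\,|\na\psi(x)|}{2|x|}\le-c\,\mu_n\,\ell^{2-N}\le-c\,\mu_n .
$$
But \eqref{t2} gives $\psi_r(x)\ge-C\eta_n$. This proves the claim.

Now take the point of the segment $[0,y_n]$ at distance $s_0/4$ from $y_n$. There $\psi\ge c\mu_n$, while $\phi_n\le C\eta_n$ by Lemma \ref{lm limit}. The claim gives $\mu_n\le C\eta_n$, a contradiction.
\end{proof}

\begin{theorem}\label{thm distance}
Let $\Om$ and $u$ be as in Theorem \ref{thm measure}. There are $\ep_0,C>0$, depending only on $N$, $\fkd$ and $\fkL$, with the following property. If $\ep\le\ep_0$, then there is a non-empty cluster $E\subset\Om$ such that
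$$
|\Om\setminus E|\le C\ep\qquad\mbox{and}\qquad\sup_{x\in\Om}\dist(x,E)\le C\,\omega(\ep),
$$
where $\omega$ is defined in \eqref{B} and $\omega(0)=0$. If $E$ is a single ball, then $\omega(\ep)$ can be replaced by $\ep$.
\end{theorem}

\begin{proof}
If $\cD=0$, we take $E=\Om$. So, if the theorem were false, there would be a sequence with $\cD_n>0$ and $\ep_n\to0$ for which no cluster satisfies the statement with $C=n$. We show that, along a subsequence, the clusters $E_n$ satisfy it with a fixed constant. The first inequality is in \eqref{all-ep}.

By Lemma \ref{lm height}, we can choose $\varrho=C\omega(\ep_n)$ so that $u_n\le\varrho/(8N)$ outside $E_n$. Let $Z=\{z:\dist(z,E_n)>2\varrho\}$. We claim that $\dist(z,\Om_n)\ne\varrho$ for every $z\in Z$. Suppose that equality holds, and consider
$$
\Psi(x)=\frac{\varrho}{4N}\Big(1-\frac{\varrho^N}{|x-z|^N}\Big)\quad\mbox{ for }\varrho\le|x-z|\le2\varrho .
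$$
We have $\Psi\ge0$ and $\De\Psi\le-2^{-N-3}/\varrho\le-\fkL$. Moreover $\Psi\ge\varrho/(8N)\ge u_n$ on the outer sphere. Hence $u_n\le\Psi$ in $\Om_n\cap B_{2\varrho}(z)$. At a point of $\Ga_n\cap\pa B_\varrho(z)$ we obtain $1-\ep_n\le|\na\Psi|=1/4$, which is false. The claim is proved.

Suppose that a component of $Z$ meets $\Om_n$. By the claim, $\dist(\cdot,\Om_n)<\varrho$ on the whole component. So the component is bounded, and $\dist(\cdot,E_n)\le d_n+\varrho$ on it. Since $\dist(\cdot,E_n)=2\varrho$ on its boundary, this function has a local maximum inside. By \eqref{dn}, that contradicts Lemma \ref{lm escape}. Therefore $Z\cap\Om_n=\varnothing$, which is the second inequality.

Finally, let $k=1$. By \eqref{inner} and \eqref{dn}, $\Ga_n$ lies in the interior of $A_{s_0}$, and $\phi_n\to0$ uniformly on $A_{s_0}\cap\ovr{\Om_n}$. Let $t_n\to0$ be the maximum of $\phi_n/h$ on that set, attained at $x_n$. Suppose that $t_n/\ep_n\to\infty$ along a subsequence. Then $x_n$ is an interior point of $A_{s_0}$, because $\phi_n\le2\eta_n$ for $r=R-s_0$.

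If $x_n\in\Om_n$, Lemma \ref{lm touch} gives $t_n\cL h(x_n)\ge-o(t_n)$, against \eqref{h}. If $x_n\in\Ga_n$, then $U_n(r-t_nh)$ touches $u_n$ from above in $\ovr{\Om_n}$ at $x_n$. Hence
$$
1-\ep_n\le a_n\,(1-t_nh')\le(1+C\ep_n)(1-t_n),
$$
again a contradiction. Thus $t_n\le C\ep_n$, and $r-R_n=\phi_n\le C\ep_n$ on $\Ga_n$. Since $R_n-r_n\le C\ep_n$, the proof is complete.
\end{proof}

\section{Serrin's problem: one ball, and optimality}

To have a single ball, it is enough to exclude thin necks. We do this by means of the parallel sets
$$
\Om^{\fkr}=\{x\in\Om:\dist(x,\Ga)>\fkr\}.
$$

\begin{theorem}[Stability]\label{thm stability}
Let $\Om$ and $u$ be as in Theorem \ref{thm measure}. Suppose that $\Om^\fkr$ is connected (or empty) for some $\fkr\in(0,\fkr_0)$. Then there are concentric balls satisfying \eqref{balls} with
$$
r_e-r_i\le C\,\frac{\max_\Ga u_\nu-\min_\Ga u_\nu}{\max_\Ga u_\nu},
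$$
where $C$ depends only on $N$, $\fkd$, $\fkL$ and $\fkr$.
\end{theorem}

\begin{proof}
We can always achieve $r_e-r_i\le\fkd$, so we may suppose that $\ep$ is small. Let $E$ be given by Theorem \ref{thm distance}. The centers of its balls lie in $\Om^\fkr$. If there are two of them, a path joining them in $\Om^\fkr$ meets the boundary of the first ball at a point $x\notin E$. Apply Lemma \ref{lm escape} with $t=\min(\fkr,\fkr_0/28)$. Since $x+t\theta\in\Om$, we get $ct^2\le C\omega(\ep)$, which is false for small $\ep$. Hence $E$ is a single ball, and the last statement of Theorem \ref{thm distance} applies.
\end{proof}

\begin{remark}
If $\Om$ is convex, then so is $\Om^\fkr$, and $C$ depends only on $N$, $\fkd$ and $\fkL$. Suppose instead that $\Om$ is connected and satisfies the interior sphere condition with radius $\fkr_\Om$. Moving points along the normals retracts $\Om$ onto $\{x\in\Om:\dist(x,\Ga)\ge t\}$ for each $t\in(0,\fkr_\Om)$. So $\Om^\fkr$ is connected for every $\fkr<\fkr_\Om$.

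The constant in \eqref{old} is allowed to depend on $\fkr_\Om$, $\max u$, the Lipschitz constant of $f$ and a lower bound for $u_\nu$. These quantities control $\fkL$, because testing the equation in an interior ball bounds $|f(0)|$. Thus Theorem \ref{thm stability} implies \eqref{old}.
\end{remark}

Our planar example is built on the ``double hairpin'' of Hauswirth, H\'elein and Pacard \cite{HHP}.

\begin{theorem}[Optimality]\label{thm optimal}
There are families of smooth domains and solutions of \eqref{pb}, with $f$, $\fkd$, $\fkL$ fixed and $0<\ep\to0$, that have the following properties.
\begin{enumerate}[\rm(i)]
\item For any $N\ge2$: $\Om$ is convex, $r_e-r_i\ge c\,\ep$ whenever \eqref{balls} holds, and $|\Om\setminus E|\ge c\,\ep$ for every cluster $E\subset\Om$.
\item For $N=2$: $\Om$ is simply connected, $r_e-r_i\ge1/4$ whenever \eqref{balls} holds, and every non-empty cluster $E\subset\Om$ satisfies
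$$
\sup_{x\in\Om}\dist(x,E)\ge c\,\ep\log(1/\ep).
$$
\end{enumerate}
\end{theorem}

\begin{proof}
(i) As usual, we use ellipsoids. Let $f\equiv N$, $2u=1-|x|^2-t(x_1^2-x_2^2)$ and $\Om=\{u>0\}$, with $t\to0^+$. Then $\ep\le Ct$ and $r_e-r_i\ge ct$. A single ball in $\Om$ misses a set of measure at least $ct$. By compactness, a cluster of two or more balls misses a set of measure at least $c$.

(ii) \emph{The domain.} Let $b\to1^-$ and $\kappa=(1-b^4)/(2b)$. For $\zeta$ in the closed unit disk, define
$$
\sigma=\log\frac{1+b\zeta}{1-b\zeta},\qquad z=\kappa\,(\sigma+\sinh\sigma),\qquad w=\frac{\zeta^2-b^2}{1-b^2\zeta^2}.
$$
The point $\sigma$ lies in the strip $|\operatorname{Im}\sigma|<\pi/2$, where $1+\cosh\sigma$ has positive real part. So $\zeta\mapsto z$ is univalent, and it maps the open disk onto a smooth domain $\Om$ containing $0$. From $\sinh\sigma=2b\zeta/(1-b^2\zeta^2)$ we see that $|z|\le2+o(1)$ and $z(\pm1)\to\pm2$. Separating real and imaginary parts, we find
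\begin{equation}\label{neck}
\Om\subset\big\{(x_1,x_2):|x_2|<\kappa\,\big(\pi/2+\cosh(x_1/\kappa)\big)\big\}.
\end{equation}
The function $w$ maps $\Om$ into the unit disk and $\Ga$ into the unit circle. A computation gives
\begin{equation}\label{dw}
\frac{dz}{d\zeta}=\frac{2(1-b^4)}{(1-b^2\zeta^2)^2},\qquad\frac{dw}{dz}=\zeta,\qquad1-|\zeta|^4=\frac{(1-b^4)(1-|w|^2)}{|1+b^2w|^2}.
\end{equation}

\emph{The non-linearity.} Let $M=256$ and $f(s)=M\min\{(s-1)^+,1\}$. On the unit disk, put $\tau=(1-|w|^2)/4$. Let $X$ be the set of continuous radial functions $V$ with $M\tau/2\le V\le2M\tau$, with the distance given by $\|V\|=\sup|V|/\tau$. Set $TV=(-\De)^{-1}f(V)$, with zero boundary values.

For $V\in X$, we have $f(V)=M$ outside the layer $S=\{\tau<4/M\}$. A radial integration shows that $(-\De)^{-1}1_S\le16\,\tau/M$. Therefore
$$
(M-16)\,\tau\le TV\le M\tau,\qquad\|TV-T\tilde V\|\le\tfrac{64}M\,\|V-\tilde V\|.
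$$
So, for $1\le\lambda\le2$, the map $\lambda T$ is an order-preserving contraction of $X$ with constant $1/2$. Its fixed point $V_\lambda$ satisfies
$$
-\De V_\lambda=\lambda f(V_\lambda),\qquad0\le V_\lambda-V_1\le2M(\lambda-1)\,\tau .
$$

\emph{The solution.} By \eqref{dw}, in $\Om$ we have
$$
-\De(V_\lambda\circ w)=\lambda\,|\zeta|^2f(V_\lambda\circ w).
$$
Now $f(V_\lambda)$ vanishes unless $|w|^2\le1-2/M$, and in that region \eqref{dw} gives $|\zeta|^2\ge1-C\kappa$. Hence $V_1\circ w$ is a subsolution of \eqref{pb}, and $V_\lambda\circ w$ is a supersolution for some $\lambda=1+O(\kappa)$. Thus there is a solution $u\in C^2(\ovr\Om)$ between them. Since $|dw/dz|=1$ on $\Ga$,
$$
M/4\le|V_1'(1)|\le u_\nu\le|V_1'(1)|+C\kappa\quad\mbox{ on }\Ga .
$$
So \eqref{H} holds with $\fkd=5$ and $\fkL=M$, and $\ep\le C\kappa$. Also $\ep>0$, because $\Om$ is not a disk.

\emph{The neck.} Consider a disk in $\Om$ of radius at least $\fkr_0$, at distance $d\ge0$ from the origin. It contains a disk of radius $\fkr_0$ whose center $(p_1,p_2)$ has norm at most $\fkr_0+d$. By symmetry we may take $p_1,p_2\ge0$. The horizontal chord of the smaller disk at height $p_2+\sqrt\kappa$ has half-length at least $\fkr_0-\kappa/\fkr_0$. So it contains a point with $0\le x_1\le d+\kappa/\fkr_0$. By \eqref{neck}, $\kappa^{-1/2}\le\pi/2+\cosh(d/\kappa+1/\fkr_0)$. For small $\kappa$ this gives
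$$
d\ge\tfrac12\,\kappa\log(1/\kappa)-C\kappa\ge c\,\ep\log(1/\ep).
$$
Since $0\in\Om$, the estimate for clusters follows.

Finally, a disk in $\Om$ of radius $3/2$ would contain the origin, because $|z|\le2+o(1)$. We have just excluded this. Hence $r_i\le3/2$, while $r_e\ge2-o(1)$.
\end{proof}

\begin{remark}
For $N\ge3$, necks should be modelled on the catenoid-like solutions of Liu, Wang and Wei \cite{LWW}. Heuristically, a neck of size $\delta$ pulls two balls together with a force of order $\delta^{N-1}$, which the oscillation of $u_\nu$ has to balance. This suggests that the exponent $1/(N-1)$ in \eqref{B} is also optimal. We have not carried out the corresponding construction.
\end{remark}

\end{document}
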